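# An elementary proof of cluster duality for Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Weng proved Fock–Goncharov duality for Grassmannians using the theta functions of Gross, Hacking, Keel and Kontsevich, and deduced cyclic sieving for plane partitions. We prove their theorems from the Laurent phenomenon and the basic facts about plabic seeds. To each tropical point we attach a linear functional, defined as one coefficient in a unitriangular expansion. These functionals are independent of the seed, and a dimension count shows that they have a dual basis.

## 1. Introduction

### The theorem

Work over a field $\Bbbk$ of characteristic zero. Fix $a,b\ge1$ and put $n=a+b$.

Let $S=\bigoplus_c S_c$ be the ring generated by the maximal minors $\Delta_J$ of a generic $a\times n$ matrix. Thus $S_c$ is the irreducible $GL_n$-module of highest weight $c\omega_a$. Put $F_p=\Delta_{\{p-a+1,\dots,p\}}$, with indices modulo $n$, and let
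$$\mathrm{Gr}^\times=\operatorname{Spec}S[F_1^{-1},\dots,F_n^{-1}].$$
The twisted shift $C\in GL_n$ sends $e_p\mapsto e_{p+1}$ for $p<n$ and $e_n\mapsto(-1)^{a-1}e_1$. It acts by $\Delta_J\mapsto\Delta_{J+1}$.

The space $\mathrm{Conf}^\times$ parametrizes, up to $PGL_a$, lines $\ell_p\subset\Bbbk^a$ ($p\in\mathbb Z/n$) with isomorphisms $\phi:\ell_p\to\ell_{p-1}$, such that any $a$ consecutive lines are independent. Choose nonzero $w_p\in\ell_p$ for all $p\in\mathbb Z$ with $\phi(w_p)=w_{p-1}$, and put $\Phi_p=\det(w_{p-a+1},\dots,w_p)$. The monodromy $P$, potential $\mathcal W$ and weight map $M$ are defined by
$$w_{p-n}=(-1)^{a-1}Pw_p,\qquad \vartheta_p=\frac{\det(w_{p-a},w_{p-a+2},\dots,w_p)}{\Phi_p},\qquad \mathcal W=\sum_{p=1}^n\vartheta_p,\qquad M_p=\frac{\Phi_{p-1}}{\Phi_p}.$$
The rotation $R$ replaces each $w_p$ by $w_{p-1}$.

The cluster structures $\mathscr A$ on $\mathrm{Gr}^\times$ and $\mathscr X$ on $\mathrm{Conf}^\times$ are recalled in §4. We write $\mathbf{up}$ for the ring of functions that are Laurent in every chart, and $f^{\rm tr}$ for the $(\min,+)$ tropicalization of $f$.

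Let $P(a,b,c)$ be the set of $a\times b$ plane partitions with entries in $\{0,\dots,c\}$. Set $\pi_{0j}=\pi_{i0}=c$ and $\pi_{a+1,j}=\pi_{i,b+1}=0$. The toggle at $(i,j)$ replaces $\pi_{ij}$ by
$$\min(\pi_{i-1,j},\pi_{i,j-1})+\max(\pi_{i+1,j},\pi_{i,j+1})-\pi_{ij}.$$
The map $\eta$ toggles each column from bottom to top, taking the columns from left to right.

**Theorem** (Shen–Weng [SW]).

1. $\mathcal O(\mathrm{Gr}^\times)=\mathbf{up}(\mathscr A)$. The variety $\mathrm{Conf}^\times$ is affine, with coordinate ring $\mathbf{up}(\mathscr X)$.
2. $\mathcal O(\mathrm{Gr}^\times)$ has a canonical basis $\{\theta_q\}$ indexed by the integral tropical points of $\mathrm{Conf}^\times$, and vice versa. Both parametrizations are equivariant under the cluster modular group.
3. The $\theta_q$ with $\mathcal W^{\rm tr}(q)\ge0$ form a basis of $S$. Each $\theta_q$ has degree $P^{\rm tr}(q)$ and torus weight $M^{\rm tr}(q)$.
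4. The resulting basis of $S_c$ is naturally indexed by $P(a,b,c)$, and $C\theta_\pi=\theta_{\eta\pi}$.
5. The map $\eta$ has order $n$ if $c\geq1$. For $\zeta=e^{2\pi i/n}$, the number of fixed points of $\eta^d$ is $\sum_{\pi\in P(a,b,c)}\zeta^{d|\pi|}$, where $|\pi|=\sum\pi_{ij}$.

### Previous proofs

Shen and Weng obtain (2) and (3) from [GHKK, Proposition 0.14 and §9], together with a reddening sequence due to Marsh–Scott and to Weng. That route uses scattering diagrams, broken lines and their positivity.

Other bases parametrized by tropical points are known. Qin [Q] obtains one from categorification. Fei and Liu [FL] construct one by quantization and bar-invariant lifting, using sign coherence, tropical duality and Qin's basis criterion. Sign coherence is itself a substantial input: its known proofs [DWZ, GHKK] use representation theory or scattering diagrams, as discussed in [BN].

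Part (5) is equivalent [H] to a theorem of Rhoades [Rh], proved with Kazhdan–Lusztig theory. Rush [Ru] gave a short proof from global bases, and Westbury [W] treated standard tableaux using Hecke algebras.

### What is new

We prove all five parts with none of that machinery. There are three steps.

- A comparison of two term orders shows that cluster variables are pointed (§2). This also gives an elementary proof of sign coherence for quivers.
- Expanding in the monomials of two opposite seeds, one on each side of a hyperplane, gives functionals that do not depend on the seed (§3).
- The rectangles seed is opposite to its mirror image (§4). The functionals then embed $S_c$ in a space of dimension $|P(a,b,c)|\le\dim S_c$, which produces the basis (§6).

The basis depends on no choices and contains all cluster monomials. We do not address the positivity properties of theta functions, which are not part of the theorem.

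The coordinates $L_{ij}$, the Plücker computation of toggles and the final trace argument follow [SW]; we prove what we need of them. Pointed elements and opposite seeds (there written $t[1]$) appear in [Q]. Our functionals are modelled on the coefficient of $z^m$ at a base point near $m$ in [GHKK, §6]. The conclusion of Lemma 1 is known from [DWZ, NZ], and the pairing in its proof is related to those in [C, CMMM].

### Inputs

We use two standard results of cluster theory. Both also underlie the proof in [SW].

**(L)** In any seed, every cluster variable is a Laurent polynomial in which the frozen variables have nonnegative exponents [FZ, Proposition 11.2].

**(G)** A reduced plabic graph with trip permutation $p\mapsto p+a$ gives a seed of $\operatorname{Frac}S$. Its variables are the minors labelling the faces, and its quiver has one clockwise cycle around each black vertex, with 2-cycles cancelled. Any two such graphs are related by moves. Square moves mutate the seed and the other moves preserve it. Every $\Delta_J$ occurs in one of these seeds. See [Po, Theorem 13.4], [Sc] and [OPS].

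We keep arrows between frozen vertices. This is consistent with (G): a square move changes the two oriented triangles at the square by the mutation rule, whether or not the neighbouring faces are frozen.

## 2. Cluster variables are pointed

In §§2–3 we consider the seeds obtained by mutation from one quiver, indexed by the usual tree. We renumber the vertices of a seed when convenient.

A seed $t$ has variables $x_{j,t}$ ($j\in I$) and exchange matrix $\varepsilon_{jk}=\#\{k\to j\}-\#\{j\to k\}$. A *$t$-monomial* is a Laurent monomial $x_t^m$ with $m\in\mathbb Z^I$. Let $v_j$ be row $j$ of $\varepsilon$. For mutable $k$ put $y_k=x_t^{v_k}$, and let $N_t$ be the monoid generated by these $v_k$. **We assume that the mutable rows of the initial seed are linearly independent.** Let $U$ be the ring of functions that are Laurent in every seed.

For a mutation $t'=\mu_kt$, define lattice automorphisms
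$$E_\pm m=m-2m_ke_k+m_k[\pm v_k]_+,$$
where $[\,\cdot\,]_+$ is the coordinatewise positive part. The mutation rules say that $v_k'=-v_k$ and, for either sign,
$$x_t^m=x_{t'}^{E_\pm m}\,(1+y_k^{\mp1})^{m_k},\tag{1}$$
$$E_\pm v_k=-v'_k,\qquad E_\pm v_j=v_j'+[\pm\varepsilon_{kj}]_+v_k'\quad(j\ne k).\tag{2}$$

A *tropical point* $q$ of $\mathscr X$ is a family of vectors $q_t\in\mathbb Z^I$ such that $q_{t'}=E_\pm q_t$ whenever $\pm(q_t)_k\ge0$. This is the tropicalized Poisson mutation rule. Any one $q_t$ may be chosen freely, and it determines $q$.

As in [BZ], there are rational skew forms $\Lambda_t$ satisfying
$$\Lambda_t(v_k,m)=m_k\qquad(k\text{ mutable}),\tag{3}$$
for which all the maps $E_\pm$ are isometries. Indeed, such a form exists at the initial seed because the $v_k$ are independent and $\varepsilon$ is skew. Transporting it by $E_+$ preserves (3), by (2). Finally, $E_-$ is $E_+$ composed with the isometry $m\mapsto m-\Lambda_t(v_k,m)v_k$.

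Let $\widehat{\mathcal O}_t$ be the ring of formal sums of $t$-monomials supported on finitely many translates of $N_t$. An element is *pointed of $t$-degree $m$* if it is $x_t^m$ times a power series in the $y_k$ with constant term $1$. Pointed elements form a multiplicative group.

**Lemma 1.** For any seeds $s,t$, every $s$-monomial is pointed in $t$. The map $G:m\mapsto\deg_tx_s^m$ is a bijective isometry taking $\mathbb ZN_s$ onto $\mathbb ZN_t$. If $q$ is a tropical point and the mutable coordinates of $q_s$ are nonnegative, then $q_t=Gq_s$.

*Proof.* A *term order* on a seed is a translation-invariant total order on its exponents. It assigns a lowest term to each nonzero rational function. Across a mutation, transport the order by $E_\pm$, with the sign chosen so that $\pm v_k<0$. The last factor in (1) then has lowest term $1$, so lowest terms in the two seeds correspond under $E_\pm$.

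Hence a term order on either $s$ or $t$ determines an isometry $G$, a product of maps $E_\pm$, with $G\mathbb ZN_s=\mathbb ZN_t$. For the transported orders, $x_t^{Ge_i}$ is the lowest term of $x_{i,s}$ in $t$, and $x_s^{G^{-1}e_j}$ is the lowest term of $x_{j,t}$ in $s$. By (L), these are terms of Laurent polynomials. By (1), the ratio $x_{i,s}/x_t^{Ge_i}$ is a rational function of the $y_{k,t}$, so all exponents of $x_{i,s}$ lie in $Ge_i+\mathbb ZN_t$.

Take $\alpha,\beta\in\mathbb Z_{>0}^I$. Let $G$ come from an order on $s$ refining the weight $\Lambda_s(\alpha,\cdot)$. Let $G'$ come from an order on $t$ refining the weight $\Lambda_t(\cdot,\beta)$. Minimality gives, for all $i,j$,
$$\Lambda_t(Ge_i-G'e_i,\ \beta)\ge0,\qquad \Lambda_s(\alpha,\ G'^{-1}e_j-G^{-1}e_j)\ge0.$$
Sum the first inequalities with weights $\alpha_i$ and the second with weights $\beta_j$. Since $G$ and $G'$ are isometries, the two sums are
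$$\Lambda_t(G\alpha-G'\alpha,\beta)\qquad\text{and}\qquad\Lambda_t(G'\alpha-G\alpha,\beta).$$
They add to zero, so every inequality is an equality.

Thus $Ge_i$ minimizes $\Lambda_t(\cdot,\beta)$ on the exponents of $x_{i,s}$, for every $\beta>0$. If $Ge_i+\sum\nu_kv_k$ is such an exponent, (3) gives $\sum\nu_k\beta_k\ge0$ for every $\beta>0$. So all $\nu_k\ge0$. This proves pointedness and shows that $G$ is the degree map, whatever $\alpha$ is.

For the last claim, let $\alpha_r$ be the image of $\alpha$ at a seed $r$ on the path from $s$ to $t$. The order there refines $\Lambda_r(\alpha_r,\cdot)$, which takes the value $-(\alpha_r)_k$ on $v_k$. So the signs defining $G$ are those of the tropical rule, and $q_t=Gq_s$ when $q_s=\alpha$. Both sides are continuous and positively homogeneous in $q_s$, and commute with translation in the frozen coordinates. The claim follows. ∎

## 3. One functional for each tropical point

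Call a seed $s$ *opposite to $t$* if, after renumbering $s$,
$$\deg_t x_{k,s}\equiv-e_k\qquad\text{for every mutable }k.$$
Here $\equiv$ means equality of mutable coordinates.

**Lemma 2.** If $s$ is opposite to $t$, then $s'=\mu_ks$ is opposite to $t'=\mu_kt$. Moreover, $\deg_ty_{k,s'}=v_k$, and $\deg_{t'}z=E_+\deg_tz$ for every variable $z$ of $s'$.

*Proof.* With $G$ as in Lemma 1, for every $m$ we have
$$\Lambda_t(Gv_{k,s},Gm)=m_k=-(Gm)_k=\Lambda_t(-v_k,Gm).$$
By (3), an element of $\mathbb ZN_t$ is determined by its pairings, so $Gv_{k,s}=-v_k$. Hence $v_{k,s}\equiv v_k$, and $y_{k,s'}=y_{k,s}^{-1}$ has $t$-degree $v_k$. The exchange relation
$$x_{k,s'}=x_{k,s}^{-1}\,x_s^{[v_{k,s}]_+}(1+y_{k,s'})$$
now gives $\deg_tx_{k,s'}\equiv e_k-[v_k]_+$.

So the $t$-degree of every variable of $s'$ has $k$th coordinate $0$ or $1$. By Lemma 1, its $t'$-degree is obtained by applying $E_+$. This map sends $e_k-[v_k]_+$ to $-e_k$ and fixes $e_j$ for $j\ne k$. ∎

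**Assume from now on that the initial seed has an opposite.** Lemma 2 then supplies an opposite $t^*$ for every $t$, with $(\mu_kt)^*=\mu_k(t^*)$.

We use the following fact about unitriangular expansions. Suppose that $h_u$ is pointed of $t$-degree $u$ for each $u\in\mathbb Z^I$. By successive subtraction, every $f\in\widehat{\mathcal O}_t$ is uniquely a formal sum $\sum a_uh_u$ indexed by finitely many translates of $N_t$. The indices that occur lie in $\operatorname{supp}_tf+N_t$. If $u$ is minimal in $\operatorname{supp}_tf$ for the partial order defined by $N_t$, then $a_u$ is the coefficient of $x_t^u$ in $f$.

**Definition.** For $m\in\mathbb Z^I$, let
$$H_m=\{u\in m+\mathbb ZN_t:\Lambda_t(u,m)>0\}=\Big\{m+\sum\nu_kv_k:\nu_k\in\mathbb Z,\ \sum\nu_km_k>0\Big\}.$$
Given seeds $r,s$, let $h_u$ be the $s$-monomial of $t$-degree $u$ if $u\in H_m$, and the $r$-monomial of $t$-degree $u$ otherwise. For $f\in U$, write $[r,s]^t_m(f)$ for the coefficient of $h_m$ in $f$. For a tropical point $q$, set
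$$\psi_q=[t,t^*]^t_{q_t}:U\to\Bbbk.$$

**Proposition 3.** The functional $\psi_q$ does not depend on $t$.

*Proof.* Let $t'=\mu_kt$, $s=t^*$, $s'=\mu_ks$, $m=q_t$ and $m'=q_{t'}$. Exchanging $t$ and $t'$ if necessary, assume $m_k\ge0$, so that $m'=E_+m$. We show that
$$[t,s]^t_m=[t,s']^t_m=[t,s']^{t'}_{m'}=[t',s']^{t'}_{m'}.$$

*First equality.* By (1) and Lemma 2, the $s$-monomial of $t$-degree $u$ is a formal sum of $s'$-monomials of $t$-degrees $u+jv_k$ with $j\ge0$. Since $m_k\ge0$, the set $H_m$ is stable under adding $v_k$. Re-expanding therefore changes only coefficients indexed by $H_m$, and $m\notin H_m$.

*Second equality.* Put $N=N_t\cap E_+^{-1}N_{t'}$. Let $z$ be a variable of $s'$ of $t$-degree $g$. By Lemma 2, $z/x_t^g$ is pointed of degree $0$ in both $t$ and $t'$. Its Laurent expansion in $t$ is also its unique expansion in $t$-monomials inside $\widehat{\mathcal O}_{t'}$. Hence its exponents lie in $N$.

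It follows that the expansion $f=\sum a_uh_u$ defining $[t,s']^t_m(f)$ takes place in the ring of series supported on finitely many translates of $N$. Substitution (1), with the upper sign, maps this ring into $\widehat{\mathcal O}_{t'}$ and respects products and formal sums. Also $\deg_{t'}h_u=E_+u$, and the isometry $E_+$ takes $H_m$ to $H_{m'}$. So the same expansion defines $[t,s']^{t'}_{m'}(f)$.

*Third equality.* By (1), the $t$-monomial of $t'$-degree $u$ is $x_{t'}^u(1+y_{k,t'})^{-u_k}$. Since $m'_k\le0$, the complement of $H_{m'}$ is stable under adding $v'_k$. So expanding these binomials turns one defining expansion into the other.

The coefficient at $m'$ could change only through an index $u=m'-jv'_k\notin H_{m'}$ with $j>0$. This requires $-jm_k'\le0$, hence $m_k'=0$. But then $u_k=0$ and the binomial factor is $1$. ∎

**Corollary 4.**

(a) If $\psi_q(f)\ne0$, then $q_t\in\operatorname{supp}_tf+N_t$ for every $t$. If $q_t$ is minimal in $\operatorname{supp}_tf$, then $\psi_q(f)$ is the coefficient of $x_t^{q_t}$ in $f$. In particular, $\Psi=(\psi_q)_q$ is injective on $U$.

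(b) If $j$ is frozen, then $\psi_{q+e_j}(x_jf)=\psi_q(f)$.

(c) If the mutable coordinates of $u$ are nonnegative, then $\psi_q(x_t^u)=\delta_{q_t,u}$.

(d) The functionals are determined by the following data in each seed: its group of monomials, its elements $y_k$, and the functions $x^m\mapsto m_k$ for mutable $k$. Every field automorphism permuting these data therefore permutes the functionals.

*Proof.* Parts (a) and (b) follow from the definition.

For (c), we may assume by (a) that $m=q_t$ equals $u+\sum\nu_kv_k$ with $\nu_k\ge0$. Then $\Lambda_t(u,m)=-\sum\nu_ku_k\le0$. So $x_t^u$ is itself $h_u$.

For (d), note that by (a), (c) and Lemma 1, a cluster monomial times a frozen Laurent monomial is determined by its $t$-degree. So the variables of a seed opposite to $t$ are unique up to frozen factors, and the group of $t^*$-monomials is determined by $t$. Oppositeness, degrees and the sets $H_m$ involve only the listed data. ∎

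## 4. The Grassmannian seeds

The *rectangles seed* $t_0$ is the plabic seed with vertices $(0,0)$ and $(i,j)\in[1,a]\times[1,b]$, and variables
$$A_{ij}=\Delta_{[b-j+1,\,b-j+i]\,\cup\,[b+i+1,\,n]}.$$
The same formula gives $A_{i0}=A_{0j}=A_{00}$. The vertex $(i,j)$ is mutable when $0<i<a$ and $0<j<b$. The arrows are:

- $(0,0)\to(1,1)$ and $(a,1)\to(0,0)$;
- $(i,j)\to(i+1,j)$ for $1\le i<a$;
- $(i+1,j+1)\to(i,j)\to(i,j+1)$ for mutable $(i,j)$.

Rotating or reflecting its plabic graph gives further seeds, by (G). Let $t_r$ be the seed with each label $J$ replaced by $J-r$ and the same quiver. Let $\bar t_0$ be the seed with labels $n+1-J$ and the reversed quiver.

**Lemma 5.** The mutable rows of $t_0$ are independent, $\bar t_0$ is opposite to $t_0$, and $\dim S_c\ge|P(a,b,c)|$.

*Proof.* Put $D_{ij}=A_{ij}A_{i-1,j-1}/(A_{i-1,j}A_{i,j-1})$. Then
$$A_{ij}=A_{00}\prod_{i'\le i,\ j'\le j}D_{i'j'},\qquad y_{ij}=D_{i+1,j+1}/D_{ij}.\tag{4}$$
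So $A_{00}$ and the $D_{ij}$ freely generate the $t_0$-monomials, and the exponents of the $y_{ij}$ are independent.

Order the monomials in the matrix entries $z_{ip}$ by refining the weight $z_{ip}\mapsto-ip$. The lowest term of each minor is then its diagonal term. With $p=b+i-j$, the lowest terms of $A_{00}$, $D_{ij}$ and $y_{ij}$ are
$$\prod_r z_{r,b+r},\qquad \frac{z_{ip}}{z_{i,p+1}},\qquad \frac{z_{i+1,p}\,z_{i,p+1}}{z_{ip}\,z_{i+1,p+1}}.\tag{5}$$
The last is greater than $1$ in this order. So a pointed Laurent polynomial of degree $m$ has the same lowest term as $A^m$, and by (5) this term determines $m$.

The mutable variables of $\bar t_0$ are $\bar A_{ij}=\Delta_{[1,i]\cup[b-j+i+1,\,n-j]}$ for $0<i<a$ and $0<j<b$. They are pointed by Lemma 1. The products $\bar A_{ij}A_{ij}$ and $A_{ib}A_{aj}$ have the same diagonal term: both use columns $r$ and $b-j+r$ in a row $r\le i$, and columns $b-j+r$ and $b+r$ in a row $r>i$. Hence
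$$\deg_{t_0}\bar A_{ij}=e_{ib}+e_{aj}-e_{ij}\equiv-e_{ij}.$$

Finally, given $\pi\in P(a,b,c)$, let $J_h$ be the set whose $i$th element is $b+i-\#\{j:\pi_{ij}\ge h\}$. The product $\Delta_{J_1}\cdots\Delta_{J_c}\in S_c$ has the same lowest term as $A_{00}^c\prod D_{ij}^{\pi_{ij}}$. These terms are distinct for distinct $\pi$, so the products are linearly independent. ∎

### The Poisson charts

We recall their definition from [SW]. Given a point of $\mathrm{Conf}^\times$, choose any nonzero $u_p\in\ell_p$ for $1\le p\le n$, and evaluate minors on these vectors. Put $u_{n+1}=(-1)^{a-1}u_1$ and define $\lambda_p$ by $\phi(u_{p+1})=\lambda_pu_p$. Read the indices of $\lambda$ modulo $n$, and note that $P=\prod_p\lambda_p$. Set
$$X_{j,t}=\begin{cases}x_t^{-v_j}&\text{if }j\text{ is mutable},\\ x_t^{-v_j}\,\lambda_{p-a}F_{p-1}/F_p&\text{if }x_{j,t}=F_p.\end{cases}$$
By (1) and (2), these functions obey the Poisson mutation rule. Also put
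$$L_{ij}=\frac{A_{i-1,j-1}}{A_{ij}}\,\lambda_{i-a}\lambda_{i-a+1}\cdots\lambda_{b-j}\qquad(1\le i\le a,\ 1\le j\le b).$$
This is unchanged by rescaling the $u_p$. Substituting the arrows of $t_0$ gives
$$X_{00}=\frac P{L_{11}},\qquad X_{ij}=\frac{L_{ij}L_{i+1,j+1}}{L_{i+1,j}L_{i,j+1}},\tag{6}$$
where factors outside the rectangle are omitted.

So all the $X_{j,t}$ are rational functions on $\mathrm{Conf}^\times$. Their definition is cyclically symmetric, so
$$X_{j,t_r}=(R^*)^rX_{j,t_0}.\tag{7}$$
By (6), $P$ is the product of all the $X_{j,t_0}$, and $L_{ij}=\prod_{i'\ge i,\,j'\ge j}X_{i'j'}$. Together with (4), this gives
$$A^{q_{t_0}}=A_{00}^{P^{\rm tr}(q)}\prod D_{ij}^{L_{ij}^{\rm tr}(q)}.\tag{8}$$

**Lemma 6.** There is an isomorphism $\mathrm{Conf}^\times\cong\mathrm{Gr}^\times$ under which, in every seed $t$, the $X_{j,t}$ freely generate the group of $t$-monomials. In these bases, $E_\pm$ changes an exponent vector $\alpha$ only in its $k$th coordinate:
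$$\alpha'_k=-\alpha_k+\sum_j[\pm\varepsilon_{kj}]_+\alpha_j.\tag{9}$$

*Proof.* A point of $\mathrm{Conf}^\times$ amounts to a $GL_a$-orbit of tuples $(w_1,\dots,w_n)$ with all $F_p\ne0$, together with an arbitrary $P\ne0$. Imposing $A_{00}=P$ selects one $SL_a$-orbit of tuples. This is the isomorphism.

Take $u_p=w_p$. Then $\lambda_n=P=A_{00}$ and the other $\lambda_p$ are $1$. So $P=A_{00}$ and $L_{ij}=A_{00}A_{i-1,j-1}/A_{ij}$ freely generate the $t_0$-monomials. By (6), so do the $X_{j,t_0}$. Formula (9) follows from (2), since $E_\pm$ fixes frozen monomials. It is invertible over $\mathbb Z$, so the claim passes to every seed. ∎

## 5. The rotation and the potential

Let $Q_c=\{q:\mathcal W^{\rm tr}(q)\ge0,\ P^{\rm tr}(q)=c\}$.

**Lemma 7.** We have $X_{00,t_r}=\vartheta_{-r}$. The coordinates $L^{\rm tr}_{ij}$ identify $Q_c$ with $P(a,b,c)$ and $R^{\rm tr}$ with $\eta$. The set $Q_c$ is empty for $c<0$. The monomial $A^{q_{t_0}}$ has torus weight $M^{\rm tr}(q)$.

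*Proof.* For $0\le i\le a$ and $0\le j\le b$, put
$$B_{ij}=\det(w_{i-a+1},\dots,w_0,\ w_{b-j+1},\dots,w_{b-j+i})=P^{a-i}A_{ij}.$$
Then $L_{ij}=B_{i-1,j-1}/B_{ij}$, and the boundary values are
$$B_{0j}=\Phi_0,\qquad B_{i0}=P^{-i}\Phi_0,\qquad B_{ib}=\Phi_i,\qquad B_{aj}=\Phi_{n-j}.\tag{10}$$

Let a prime denote lowering the index of every $w_p$ by one, which is pullback by $R$. At interior points, the three-term Plücker relation for the indices $i-a<0<b-j<b-j+i$ reads
$$B_{ij}B'_{ij}=B'_{i,j-1}B_{i,j+1}+B_{i-1,j}B'_{i+1,j}.$$
By (10), it also holds at boundary points other than corners, if the undefined product is omitted. Divide the relations at $(i-1,j-1)$ and at $(i,j)$ by $B_{i-1,j}B'_{i,j-1}$, and take their ratio. This gives
$$L_{ij}L'_{ij}=\frac{\sigma_{ij}}{\rho_{ij}},\qquad \sigma_{ij}=L'_{i,j-1}+L_{i-1,j},\qquad \rho_{ij}=\frac1{L_{i,j+1}}+\frac1{L'_{i+1,j}}.\tag{11}$$
Here summands outside the rectangle are omitted, except that $\sigma_{11}=P$ and $\rho_{ab}=1$. These two corner values come directly from (10).

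For $0<i<a$ and $0<j<b$, put
$$r_i=\sum_j\frac{L_{ij}}{L_{i+1,j}},\qquad s_j=\sum_i\frac{L_{ij}}{L_{i,j+1}}.$$
Also put $r_0=s_0=P/L_{11}$ and $r_a=s_b=L_{ab}$.

Sum the identity $\sigma_{ij}/L_{ij}=L'_{ij}\rho_{ij}$ over $j$. The terms involving both $L$ and $L'$ cancel, leaving $r_{i-1}=r'_i$. Summing $\sigma_{ij}/L'_{ij}=L_{ij}\rho_{ij}$ over $i$ likewise gives $s'_{j-1}=s_j$. By definition $r_a=\vartheta_a$ and $\vartheta_p'=\vartheta_{p-1}$. Therefore $r_i=\vartheta_i$ and $s_j=\vartheta_{-j}$.

In particular $X_{00}=\vartheta_0$, and (7) gives the first claim. We also obtain
$$\mathcal W=\frac P{L_{11}}+L_{ab}+\sum_{i<a,\ j}\frac{L_{ij}}{L_{i+1,j}}+\sum_{i,\ j<b}\frac{L_{ij}}{L_{i,j+1}}.$$
Thus $\mathcal W^{\rm tr}\ge0$ says exactly that $(L_{ij}^{\rm tr})$ is a plane partition with entries in $[0,P^{\rm tr}]$. The tropicalization of (11) is the toggle at $(i,j)$, performed after those to its left and below it. The omitted boundary values $c$ and $0$ do not affect the minimum or maximum on plane partitions. Hence $R^{\rm tr}=\eta$ on $Q_c$.

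Finally, for $0\le p\le n$, the product $\delta_p=\prod_{b+i-j=p}L_{ij}$ telescopes to $P^{-[p-b]_+}\Phi_0/\Phi_p$. So $M_p=\delta_p/\delta_{p-1}$ for $p\le b$, and $M_p=P\delta_p/\delta_{p-1}$ for $p>b$. By (5), $M_p^{\rm tr}(q)$ is therefore the degree of (8) in column $p$. ∎

## 6. Proof of the theorem

By (L) and (G), $\mathcal O(\mathrm{Gr}^\times)\subset U$. By Lemma 5, the results of §§2–3 apply.

**The basis of $S$.** Let $f\in S_c$. In each seed $t_r$, every exponent of $f$ has coordinate sum $c$, and has nonnegative $(0,0)$-coordinate by (L). Every vector in $N_{t_r}$ has coordinate sum $0$. It also has nonnegative $(0,0)$-coordinate, because no arrow runs from a mutable vertex to $(0,0)$.

By Corollary 4(a) and Lemma 7, $\psi_q(f)\ne0$ therefore forces $P^{\rm tr}(q)=c$ and $\vartheta_p^{\rm tr}(q)\ge0$ for all $p$. So $\Psi$ restricts to an injection
$$S_c\hookrightarrow\Bbbk^{Q_c}.$$
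By Lemmas 5 and 7, $\dim S_c\ge|Q_c|$, so this is an isomorphism. Let $\{\theta_q:q\in Q_c\}$ be the basis with $\psi_{q'}(\theta_q)=\delta_{q',q}$.

**The basis of $U$.** Put $F=F_1\cdots F_n$. Adding $1$ to every frozen coordinate of $q$ raises each $\vartheta_p^{\rm tr}(q)$ by $1$. By Corollary 4(b), dividing the elements just constructed by powers of $F$ gives, for every tropical point $q$, an element $\theta_q\in S[F^{-1}]$ with $\psi_{q'}(\theta_q)=\delta_{q',q}$.

Now let $f\in U$. For large $h$, the exponents of $F^hf$ have nonnegative $(0,0)$-coordinate in each of $t_0,\dots,t_{n-1}$, and they have finitely many coordinate sums. As above, $\Psi(F^hf)$ is supported on finitely many $Q_c$. Injectivity of $\Psi$ gives $F^hf\in S$. Hence $U=S[F^{-1}]$, with basis $\{\theta_q\}$. Together with Lemma 6, this proves part (1).

By Corollary 4(a), $\theta_q$ is pointed of degree $q_t$ in every seed $t$. By (5), the $y_{ij}$ have torus weight zero. So $\theta_q$ has the degree and weight of $A^{q_{t_0}}$, and (8) and Lemma 7 complete part (3).

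**The basis on the dual side.** The automorphism $\Delta_J\mapsto\Delta_{n+1-J}$ carries $t_0$ to the seed $\bar t_0$ with its arrows reversed. So everything above also holds with all arrows reversed. This replaces $y_k$ by $X_k=y_k^{-1}$ and exchanges $E_+$ with $E_-$.

We get a basis of $U=\mathcal O(\mathrm{Conf}^\times)$ whose elements have, in each seed, the form $X^\alpha$ times a polynomial in the mutable $X_k$ with constant term $1$. By Lemma 6, each $\alpha\in\mathbb Z^I$ occurs exactly once. The exponent of a mutable variable $x_k$ in $X^\alpha$ is $m_k=\sum_j\varepsilon_{kj}\alpha_j$. Under mutation, $\alpha$ changes by $E_-$ if $m_k\ge0$ and by $E_+$ if $m_k\le0$. By (9), this says
$$\alpha_k+\alpha'_k=\min\Big(\sum_j[\varepsilon_{kj}]_+\alpha_j,\ \sum_j[-\varepsilon_{kj}]_+\alpha_j\Big).$$
This is the tropical exchange relation of $\mathscr A$. So this basis is indexed by the tropical points of $\mathrm{Gr}^\times$.

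**Equivariance.** An element $\gamma$ of the cluster modular group sends each seed $t$ to a seed $\gamma t$ with the same quiver, after renumbering. It acts on $\mathscr A$ by $x_{j,t}\mapsto x_{j,\gamma t}$ and on $\mathscr X$ by $X_{j,t}\mapsto X_{j,\gamma t}$.

Both actions permute the data in Corollary 4(d). For the second action, this follows from Lemma 6 and the formula $m_k=\sum_j\varepsilon_{kj}\alpha_j$. So on either side, $\gamma$ sends the basis element with a given leading exponent in $t$ to the basis element with that leading exponent in $\gamma t$. This is the action of $\gamma$ on tropical points, which proves part (2).

The shift $C$ sends $t_1$ to $t_0$. So $C\theta_q$ is the basis element of $t_0$-degree $q_{t_1}$, and $q_{t_1}=(R^{\rm tr}q)_{t_0}$ by (7). Lemma 7 now gives part (4).

**Cyclic sieving.** Take $\Bbbk=\mathbb C$. On $S$ we have $C^n=1$. For $c\ge1$, the shift $C$ cyclically permutes the $n$ distinct elements $F_p^c$. So $\eta$ has order $n$.

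By part (4), the number of fixed points of $\eta^d$ is the trace of $C^d$ on $S_c$. The matrix $C$ has characteristic polynomial $x^n-(-1)^{a-1}$. It is therefore conjugate to the diagonal matrix with entries $\zeta^{\,b+(a+1)/2-p}$ for $1\le p\le n$, where $\zeta^{1/2}=e^{\pi i/n}$.

By (5), this diagonal matrix fixes $A_{00}$ and multiplies each $D_{ij}$ by $\zeta$. By (8), it multiplies the weight vector $\theta_\pi$ by $\zeta^{|\pi|}$. The trace of $C^d$ is therefore $\sum_\pi\zeta^{d|\pi|}$, which proves part (5). ∎
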